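# Rapoport–Zink uniformization for the fundamental groups of quaternionic hyperbolic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract:** *We prove a $p$-adic uniformization theorem for the fundamental groups of locally symmetric spaces which are not Shimura varieties. Let $\Gamma$ be a neat cocompact congruence lattice in $\mathrm{Sp}(n,1)$ with $n\geq150$. For almost all primes $p$ which split completely in the field of definition, the prime-to-$p$ completion of $\Gamma$ is the prime-to-$p$ étale fundamental group of $\Gamma'\backslash X_\mu(1)$. Here $X_\mu(1)$ is the affine Deligne–Lusztig variety for $\mathrm{Sp}_{2n+2}$ and the non-minuscule coweight $\mu=(1,0,\ldots,0)$, and $\Gamma'$ is a $p$-arithmetic subgroup of the totally definite inner form. The proof glues unitary Shimura varieties at a ramified prime and compares the Bruhat–Tits stratifications of their basic loci with that of $X_\mu(1)$.*

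**Contents**

1. Introduction
2. The symplectic affine Deligne–Lusztig variety
3. Complex sublattices of quaternionic lattices
4. Unitary Shimura varieties at a ramified prime
5. The uniformization theorem

## 1 Introduction

Extending work of Čerednik and Drinfeld [Ce76, Dr76], Rapoport and Zink [RZ96] described the basic locus of a Shimura variety of PEL type as a quotient of a local moduli space. The quotient is taken by a $p$-arithmetic subgroup of an inner form which is compact at infinity. In the cases classified by Görtz, He and Nie [GH15, GHN19], the reduced local space is a union of Deligne–Lusztig varieties indexed by a Bruhat–Tits building. For $\mathrm{GU}(1,m-1)$ at an inert prime, this *Bruhat–Tits stratification* was constructed by Vollaard and Wedhorn at hyperspecial level [Vo10, VW11], by Cho at maximal parahoric level [Cho18], and by Muller at every parahoric level [Mu25]. Rapoport, Terstiege and Wilson treated self-dual level at a ramified prime [RTW14].

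The local spaces make sense, as affine Deligne–Lusztig varieties, for coweights which are not minuscule. The archimedean objects attached to such coweights are Griffiths–Schmid manifolds, which in general are not algebraic [GRT14]. Goldring and Koskivirta ask whether some algebro-geometric framework nevertheless applies to them, and suggest looking in characteristic $p$ [GK19]. A basic example is the twistor space of a quaternionic hyperbolic manifold, which corresponds to the coweight $(1,0,\ldots,0)$ of a symplectic group. In this paper we show that uniformization survives in this example at the level of fundamental groups, although there is no variety to reduce modulo $p$.

We now state the results. Let $F\neq\mathbb Q$ be a totally real field with a real place $v_0$, and let $B$ be a totally definite quaternion algebra over $F$. Put $N:=n+1$. Let $V$ and $V'$ be hermitian $B$-spaces of dimension $N$. We take $V'$ totally positive definite, and $V$ of signature $(n,1)$ at $v_0$ and positive definite at the other real places. Let $G$ and $G'$ be their unitary groups. We fix an isometry $V\otimes\mathbb A_f\simeq V'\otimes\mathbb A_f$ and use it to identify the finite adelic points of $G$ and $G'$.

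Let $p$ be a prime which splits completely in $F$ and above which $B$ is split. Fix a prime $\mathfrak p\mid p$ of $F$. Let $K=K_pK^p$ be an open compact subgroup of $G(\mathbb A_{F,f})$, where $K^p$ is neat and $K_p$ is the stabilizer of a self-dual lattice over a maximal order. Write $K=K_{\mathfrak p}K^{\mathfrak p}$ and put
$$\Gamma:=G(F)\cap K\subset \mathrm{Sp}(n,1),\qquad \Gamma':=G'(F)\cap K^{\mathfrak p}\subset G'(F_{\mathfrak p})\simeq\mathrm{Sp}_{2N}(\mathbb Q_p),$$
where the last isomorphism sends $K_{\mathfrak p}$ to $\mathrm{Sp}_{2N}(\mathbb Z_p)$. Both are torsion-free cocompact lattices. The group $\Gamma$ acts on the quaternionic hyperbolic space $\mathbf H^n_{\mathbb H}$. The group $\Gamma'$ acts on the perfect scheme over $k:=\overline{\mathbb F}_p$ whose points are
$$X_\mu(1)(k)=\left\{\text{self-dual lattices } M\subset\breve{\mathbb Q}_p^{2N}\ \middle|\ [M+\sigma M:M]=1\right\}.$$
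Here $\sigma$ is the Frobenius, and brackets denote the length of the quotient.

**Theorem** (cf. Theorem 5.3). *Assume that $n\geq150$ and $p\geq17$. For every finite group $Q$ of order prime to $p$, the groupoid of $Q$-torsors on $\Gamma\backslash\mathbf H^n_{\mathbb H}$ is equivalent, naturally in $Q$, to the groupoid of étale $Q$-torsors on $\Gamma'\backslash X_\mu(1)$. Thus*
$$\widehat\Gamma^{(p')}\simeq\pi_1\big(\Gamma'\backslash X_\mu(1)\big)^{(p')},$$
*where $(p')$ denotes the maximal prime-to-$p$ quotient.*

Every cocompact lattice in $\mathrm{Sp}(n,1)$ with $n\geq 2$ is commensurable with such a $\Gamma$ [Co92, GS92]. For fixed $K$, the hypotheses hold at almost all completely split primes. Hence every finite quotient of $\Gamma$ is the Galois group of an étale covering of $\Gamma'\backslash X_\mu(1)$ for infinitely many $p$.

The Bruhat–Tits stratification turns the theorem into a presentation.

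**Corollary** (cf. Corollary 5.4). *The group $\widehat\Gamma^{(p')}$ is the prime-to-$p$ fundamental group of a finite two-dimensional complex of groups, supported on a subcomplex of the quotient by $\Gamma'$ of the building of $\mathrm{Sp}_{2N}(\mathbb Q_p)$. Its local groups are the fundamental groups of three Deligne–Lusztig varieties which depend only on $p$.*

The proof runs as follows. We choose a CM field $E\subset B$ ramified at $\mathfrak p$. Hermitian $E$-subspaces of $V$ give complex hyperbolic submanifolds of $\Gamma\backslash\mathbf H^n_{\mathbb H}$ (compare [Me15]), and these are Shimura varieties. We assemble their integral models into a simplicial scheme. A Lefschetz theorem shows that each member has the same prime-to-$p$ coverings as its basic locus with finitely many points removed. Since $E$ is ramified at $\mathfrak p$, the strata of these basic loci are the symplectic Deligne–Lusztig varieties of [RTW14], which also stratify the closure of $X_\mu(1)$. It remains to show that the gluing creates no new coverings, in either characteristic. Both statements follow from one connectivity theorem for posets of lattices (cf. Theorem 3.6).

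We treat neither higher cohomology nor coverings of degree divisible by $p$, and we have not optimized the bounds on $n$ and $p$.

Throughout, $\mathrm{Tors}_Q(Z)$ denotes the groupoid of étale $Q$-torsors on $Z$. Limits of groupoids are $2$-limits. Finite étale coverings are unchanged by nilpotent thickenings and by perfection, and we use this without comment.

## 2 The symplectic affine Deligne–Lusztig variety

### 2.1 Vertex lattices and Bruhat–Tits strata

Let $C$ be a symplectic $\mathbb Q_p$-space of dimension $2N$. Let $\mathcal N$ be the closed subspace of the Witt vector affine Grassmannian [Zh17, BS17] consisting of the self-dual lattices $M\subset C\otimes\breve{\mathbb Q}_p$ with $[M+\sigma M:M]\leq1$. For $Z\subset\mathcal N$, we write $Z^\circ$ for the complement of the $\sigma$-stable lattices. Thus $\mathcal N^\circ=X_\mu(1)$.

A *vertex lattice* is a lattice $\Lambda\subset C$ with $\Lambda\subset\Lambda^\vee\subset p^{-1}\Lambda$. We write $[\Lambda^\vee:\Lambda]=2t(\Lambda)$ and define the *closed stratum*
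$$\mathcal N_\Lambda:=\{M\in\mathcal N\mid\Lambda\subset M\}.$$
Put $t=t(\Lambda)$. The map $M\mapsto M/(\Lambda\otimes\breve{\mathbb Z}_p)$ identifies $\mathcal N_\Lambda$ with the perfection of
$$Y_t:=\{\text{Lagrangians }U\subset(\Lambda^\vee/\Lambda)_k\mid\dim(U\cap\sigma U)\geq t-1\}.$$
This is an irreducible normal projective variety of dimension $t$, smooth outside its $\mathbb F_p$-points [RTW14, §5]. We write $Y_t^\circ$ for the complement of these points.

The following is the analogue of the crucial lemma of [Vo10] and [RTW14, Proposition 4.1].

**Lemma 2.1.** *The closed strata form a locally finite covering of $\mathcal N$. If $\mathcal N_\Lambda$ and $\mathcal N_{\Lambda'}$ meet, their intersection is $\mathcal N_{\Lambda+\Lambda'}$.*

*Proof.* Let $M\in\mathcal N$. We claim that $p\sigma^jM\subset M$ for all $j\geq0$. This holds for $j\leq1$. If it holds for $j$, then $p\sigma^j$ preserves both $M$ and $\sigma M$. This operator is topologically nilpotent, so it kills the module $(M+\sigma M)/M$ of length at most one. This gives the claim for $j+1$.

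Therefore $T:=\sum_j\sigma^jM$ is a $\sigma$-stable lattice with $pT\subset T^\vee\subset M$. The $\sigma$-invariants of $T^\vee$ form a vertex lattice contained in $M$.

If $\Lambda+\Lambda'$ lies in a self-dual lattice, it is a vertex lattice. For fixed $\Lambda$, only finitely many $\Lambda'$ have this property. ∎

### 2.2 A Lefschetz theorem for quotient singularities

Let $Z$ be a projective scheme over $k$, or a flat projective scheme over a complete discrete valuation ring with residue field $k$. Assume that $Z$ has pure dimension $d\geq3$. Let $\Sigma$ be a finite set of closed points, and let $\mathcal L$ be a line bundle on $Z^\circ:=Z\setminus\Sigma$.

**Definition 2.2.** The triple $(Z,\Sigma,\mathcal L)$ is *admissible* if $Z^\circ$ is a local complete intersection and the following holds at each $z\in\Sigma$. There is a henselian local complete intersection ring $A$, with an involution acting freely on its punctured spectrum, such that

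- the ring of invariants $A^+$ is $\mathcal O^h_{Z,z}$,
- the module of anti-invariants $A^-$ is isomorphic to $\mathcal L$ on the punctured spectrum.

Since $p$ is odd, such a $Z$ is Cohen–Macaulay.

**Proposition 2.3.** *Let $(Z,\Sigma,\mathcal L)$ be admissible with $d\geq4$. Over a valuation ring, let $D$ be the special fiber. Over $k$, let $D$ be an ample effective Cartier divisor containing $\Sigma$. Then $(D,\Sigma,\mathcal L)$ is admissible, and restriction is an equivalence between the finite étale coverings of $Z^\circ$ and those of $D^\circ$.*

*Proof.* If $g$ is a local equation of $D$ at $z$, the ring $A/gA$ satisfies Definition 2.2. This proves the first assertion.

Let $j:Z^\circ\to Z$ be the inclusion. The sheaf $j_*\mathcal L^2$ is invertible, as one sees on henselizations. After twisting $\mathcal L$ by an ample bundle, we may choose a section $f$ of $j_*\mathcal L^2$ which does not vanish on $\Sigma$. It defines an algebra structure on $\mathcal O_Z\oplus j_*\mathcal L^{-1}$. Let $\widetilde Z\to Z$ be the resulting finite morphism, with its involution.

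Over $Z^\circ$, the scheme $\widetilde Z$ is locally given by $y^2=f$. Its henselization above $z\in\Sigma$ is $A$, because units of $\mathcal O^h_{Z,z}$ are squares. Thus $\widetilde Z$ and $\widetilde D:=\widetilde Z\times_ZD$ are projective local complete intersections of dimension at least $3$. By purity [SGA2, X.3.4], removing the points above $\Sigma$ does not change their finite étale coverings.

It follows that coverings of $Z^\circ$ are the same as equivariant coverings of $\widetilde Z$ for which the involution acts trivially on the fibers over $\{f=0\}$ [SGA1, IX.5.8]. The same holds for $D^\circ$ and $\widetilde D$.

Now $\widetilde Z$ and $\widetilde D$ have the same finite étale coverings. Over a valuation ring, this is [SGA1, X.2.1]. Over $k$, it is the Lefschetz theorem for an ample divisor in a projective local complete intersection of dimension at least $3$ [SGA2, XII.3.5]. Finally, triviality of the involution on a fiber is a locally constant condition on $\{f=0\}$, and every connected component of this locus meets $\widetilde D$. ∎

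### 2.3 Reduction to the strata of dimension at most three

Let $\mathcal B$ be the set of vertex lattices with $1\leq t(\Lambda)\leq3$, ordered by inclusion of the corresponding strata.

**Proposition 2.4.** *Let $Z\subset\mathcal N$ be a union of closed strata. For every finite group $Q$, restriction gives an equivalence*
$$\mathrm{Tors}_Q(Z^\circ)\xrightarrow{\sim}\lim_{\Lambda\in\mathcal B,\ \mathcal N_\Lambda\subset Z}\mathrm{Tors}_Q(\mathcal N_\Lambda^\circ).$$

*Proof.* Let $t\geq4$, and let $\partial Y_t$ be the union of the smaller strata in $Y_t$. We first show that $Y_t^\circ$ and $(\partial Y_t)^\circ$ have the same coverings.

On $Y_t^\circ$, put $\mathcal L:=(U+\sigma U)/U$. Near a rational point, Lagrangians are graphs of symmetric matrices $S$, and $Y_t$ is defined by $\operatorname{rk}(S-S^{(p)})\leq1$. The map $S\mapsto S-S^{(p)}$ is étale. The symmetric matrices of rank at most one form the quotient $\mathbb A^t/\{\pm1\}$, via $x\mapsto x\,{}^tx$. The vector $x$ trivializes the pullback of $\mathcal L$. Hence $(Y_t,Y_t(\mathbb F_p),\mathcal L)$ is admissible.

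The symplectic form gives $U/(U\cap\sigma U)\simeq\mathcal L^{-1}$, so that $\mathcal L^2\simeq(\det U)^{p-1}$. Consider the vector bundle
$$\mathcal E:=\operatorname{coker}\Big(\bigoplus_{j=1}^t(\sigma^{j-1}U\cap\sigma^jU)\longrightarrow\bigoplus_{j=0}^t\sigma^jU\Big)$$
on $Y_t^\circ$, where the map is the difference of the inclusions. It has a filtration with quotients $U,\mathcal L,\mathcal L^p,\ldots,\mathcal L^{p^{t-1}}$. Summation gives a map $\mathcal E\to(\Lambda^\vee/\Lambda)\otimes\mathcal O$ of bundles of rank $2t$.

The dimension of $U+\cdots+\sigma^jU$ increases by one at each step until this subspace becomes rational. So the summation map fails to be an isomorphism exactly on $(\partial Y_t)^\circ$. The square of its determinant is a section of the ample bundle $(\det U)^{-(p^t+1)}$. It extends to $Y_t$ by normality, and its zero set is $\partial Y_t$. Proposition 2.3 now applies.

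Finite étale coverings satisfy descent for locally finite closed coverings [SGA1, IX.4.7]. Let $Z_{\leq t}$ be the union of the strata of $Z$ of dimension at most $t$. It is obtained from $Z_{\leq t-1}$ by attaching copies of $Y_t$ along $\partial Y_t$. Hence $Z^\circ$ and $Z_{\leq3}^\circ$ have the same coverings. Descent for the covering of $Z_{\leq 3}^\circ$ by its strata, together with Lemma 2.1, gives the result. ∎

## 3 Complex sublattices of quaternionic lattices

From now on, $N\geq151$ and $p\geq17$.

### 3.1 The posets $\mathcal P(L)$

Let $R:=\mathcal O_F\otimes\mathbb Z_{(p)}$. Lattices in global spaces are taken over $R$. Modules are right modules, and all hermitian forms are denoted by $h$, with $h(xa,yb)=\bar a\,h(x,y)\,b$. Signs and absolute values refer to $v_0$.

Fix a maximal $R$-order $\mathcal O_B$ and a self-dual $\mathcal O_B$-lattice $L_0\subset V$ whose stabilizer at $p$ is $K_p$. By weak approximation, choose $\Pi\in\mathcal O_B$ of trace zero such that $\Pi^2$ has valuation one at $\mathfrak p$ and is the square of a unit at the other primes $\mathfrak q\mid p$. Put
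$$E:=F(\Pi),\qquad\mathcal O_E:=R[\Pi],\qquad\pi:=\Pi\bar\Pi.$$
Then $E$ is a CM field, ramified at $\mathfrak p$ and split at the other primes above $p$.

We identify $\mathcal O_{B,\mathfrak p}$ with $\mathrm{End}_{\mathbb Z_p}(\mathcal O_{E,\mathfrak p})$. We equip $E_{\mathfrak p}$ with the alternating form $\langle a,b\rangle=\mathrm{Tr}(\Pi^{-1}\bar ab)$, and put
$$C:=V'_{\mathfrak p}\otimes_{B_{\mathfrak p}}E_{\mathfrak p},\qquad\langle x\otimes a,y\otimes b\rangle:=\langle a,h(x,y)b\rangle.$$
Morita equivalence identifies $\mathcal O_{B,\mathfrak p}$-lattices in $V'_{\mathfrak p}$ with lattices in the symplectic space $C$, compatibly with duals. For a hermitian $\mathcal O_{E,\mathfrak p}$-lattice $W$, it sends $W\otimes\mathcal O_{B,\mathfrak p}$ to $W$ with the form $\mathrm{Tr}(\Pi^{-1}h)$.

In this section, $L$ is an $\mathcal O_B$-lattice of one of two kinds.

- **Case (i).** $L=L_0\subset V$. We put $t=0$.
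- **Case (ii).** $L=L_\Lambda\subset V'$ for some $\Lambda\in\mathcal B$. This is the lattice which corresponds to $\Lambda$ at $\mathfrak p$ and agrees with $L_0$ at the other primes above $p$. We put $t=t(\Lambda)$.

In both cases $s:=2t\leq6$. A *complex lattice* is a finitely generated $\mathcal O_E$-submodule $W\subset L\otimes F$ on which $h$ is $E$-valued and nondegenerate. We write $W^\sharp$ for its dual in $WE$.

**Definition 3.1.** Let $\overline{\mathcal P}(L)$ be the set of complex lattices $W\subset L$ such that $W^\sharp\Pi\subset W$ and there is an orthogonal decomposition
$$L=W\mathcal O_B\oplus U$$
with $U$ self-dual and totally positive definite. We order it by inclusion. Let $\mathcal P(L)$ be the subset of lattices whose rank is odd and at least $7$.

If $W\subset W_1$ both lie in $\overline{\mathcal P}(L)$, orthogonal projection onto $WB$ maps $W_1$ into $W\mathcal O_B\cap WE=W$. So $W_1=W\oplus P$ with $P\subset U$, and $P$ is self-dual by comparison of discriminants. Conversely, $W\oplus P\in\overline{\mathcal P}(L)$ for every self-dual complex lattice $P\subset U$.

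**Lemma 3.2.** *The kernel of $\Pi$ on $L^\vee/L$ has dimension $s$ over $\mathbb F_p$, and it equals $W^\sharp/W$ for every $W\in\overline{\mathcal P}(L)$. The Gram matrix of any lift of a basis of this kernel is congruent modulo $\mathcal O_{B,\mathfrak p}$ to an element of $\Pi^{-1}\mathrm{GL}_s(\mathcal O_{E,\mathfrak p})$. In particular, $h(x,y)\in E+\mathcal O_B$ whenever the classes of $x,y\in L^\vee$ lie in the kernel.*

*Proof.* A symplectic vertex lattice is determined up to isometry by $t$. Hence $L_{\mathfrak p}\simeq W_1\mathcal O_{B,\mathfrak p}\oplus U$, where $U$ is self-dual and $W_1$ is a sum of $t$ planes with Gram matrix $\left(\begin{smallmatrix}0&\Pi\\ \bar\Pi&0\end{smallmatrix}\right)$. Thus $L^\vee/L\simeq(\mathcal O_B/\Pi\mathcal O_B)^s$. Each factor has dimension two, and $\Pi$ acts on it with rank one. The kernel is therefore $W_1^\sharp/W_1$, which gives the assertion on Gram matrices. For $W\in\overline{\mathcal P}(L)$, the module $W^\sharp/W$ has length $s$ and embeds in the kernel. ∎

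We call $u$ a *unit vector* if $h(u,u)\in R^\times$.

**Lemma 3.3.** *Given at most $70$ vectors of $L\otimes F$, there is a unit vector of $L$ orthogonal to all of them. The same holds with $L$ replaced by any $W\in\mathcal P(L)$ of rank at least $149$.*

*Proof.* By weak approximation in the orthogonal complement, it suffices to work at one prime above $p$. The symplectic lattice corresponding to $L$ reduces to a form of rank at least $2N-6$. We impose at most $140$ linear conditions, which lower this rank by at most $280$. The restricted form is therefore nonzero. A pair of vectors with unit symplectic product corresponds to a unit vector of $L$.

For $W$, the reduced symmetric or hermitian form still has rank at least $149-6-140>0$ after restriction, so it has an anisotropic vector. ∎

### 3.2 Good families of frames

Fix a basis $e_1,\ldots,e_s$ of the kernel in Lemma 3.2, and put $e_i=0$ for $s<i\leq7$. A *frame* is a tuple $\xi=(\xi_1,\ldots,\xi_7)\in(L^\vee)^7$ lifting $(e_1,\ldots,e_7)$. In case (i) we also require $h(\xi_1,\xi_1)<0$. The entries need not be linearly independent.

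A nonempty finite family of frames is *complex* if $h(x,y)\in E$ for all of its entries $x,y$. We then put
$$\delta:=\pi^t\det(\text{Gram matrix of all the entries}).$$
Subtract the first frame from the others. The Gram matrix becomes integral except for one $s\times s$ block, which has entries in $\Pi^{-1}\mathcal O_E$. Hence $\delta\in R$, and this remains true if a diagonal matrix over $R$ is added to the Gram matrix. We call the family *good* if it is complex and $\delta\in R^\times$.

**Lemma 3.4.** *Let $Y$ be the $\mathcal O_E$-span of the entries of a good family of $a$ frames. Then $Y\cap L=Y^\sharp$, and this lattice belongs to $\overline{\mathcal P}(L)$ and has rank $7a$.*

*Proof.* We have $Y\cap L\subset Y^\sharp$ because $Y\subset L^\vee$. The index of $Y\cap L$ in $Y$ is $s$ by the definition of a frame. The index of $Y^\sharp$ in $Y$ is $s$ because $\delta$ is a unit. So the two lattices agree. Call this lattice $W$. We have $W^\sharp\Pi=Y\Pi\subset W$.

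The orthogonal projection of $L$ to $WB$ pairs integrally with $Y$, so it lies in $W\mathcal O_B$. Hence $L=W\mathcal O_B\oplus U$. The modules $Y\mathcal O_B/W\mathcal O_B$ and $L^\vee/L$ both have $R$-length $2s$, so $U$ is self-dual. In case (i) it is positive definite because $W$ contains a negative vector. ∎

**Lemma 3.5.** *Let $\xi$ be a frame, and let $\mathcal F_1,\ldots,\mathcal F_a$ be families of frames with $a\leq13$. Assume that each $\mathcal F_j$ is empty or good, and that each $\mathcal F_j\cup\{\xi\}$ is complex. Let $u_1,\ldots,u_{14}\in L$ be pairwise orthogonal unit vectors which are orthogonal to all the entries involved. Then there is a tuple $z$ with entries in $\sum u_iR$ such that every $\mathcal F_j\cup\{\xi+z\}$ is good.*

*Proof.* Take $z_i\in u_{2i-1}R+u_{2i}R$. Replacing $\xi$ by $\xi+z$ adds $c_i:=h(z_i,z_i)$ to seven diagonal entries of each Gram matrix and changes nothing else. Thus the invariant $\delta_j(c)$ of $\mathcal F_j\cup\{\xi+z\}$ is a polynomial of degree at most one in each $c_i$. Its values on $R^7$ are integral, so its coefficients lie in $R$.

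This polynomial is nonzero modulo every $\mathfrak q\mid p$. If $\mathcal F_j$ is good, the coefficient of $c_1\cdots c_7$ is the invariant $\delta$ of $\mathcal F_j$. If $\mathcal F_j$ is empty, this coefficient is $\pi^t$, which is a unit away from $\mathfrak p$. In that case the coefficient of $c_{s+1}\cdots c_7$ is a unit at $\mathfrak p$ by Lemma 3.2.

The product $\prod_j\delta_j$ has degree at most $13<p$ in each variable. So it takes a nonzero value on $(R/\mathfrak q)^7$ for each $\mathfrak q$. A nondegenerate binary quadratic form over $\mathbb F_p$ takes every value. By weak approximation, we can realize the required residues of the $c_i$ while keeping $z_1$ so small that $\xi+z$ is a frame. ∎

### 3.3 Simple connectedness

**Theorem 3.6.** *In both cases, $\mathcal P(L)$ is nonempty, connected and simply connected.*

We fill a loop while ignoring the condition that $h$ be $E$-valued, and then remove the errors one at a time in new orthogonal directions. This strategy is borrowed from the $h$-principle for isotropic and Legendrian maps [Gr86].

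*Proof.* We start with simple connectedness. Every loop is homotopic to a cyclic zigzag
$$W_1\supset W_1'\subset W_2\supset W_2'\subset\cdots\subset W_1.$$
Adding orthogonal unit vectors in pairs, we may assume that each $W_j$ has rank at least $149$.

Each $(W_j')^\sharp$ contains a good frame. At $\mathfrak p$, this follows from Lemma 3.2 and a Jordan splitting. At the other primes above $p$, one takes part of an orthogonal basis. Weak approximation gives a global frame, whose first entry can be taken negative in case (i). In that case we rescale the first entry so that its norm is close to $-1$.

*Step 1: initial frames.* Divide the boundary of a square into closed arcs $I_j$ corresponding to the $W_j$. Choose their endpoints, which we call *junctions*, to be dyadic points other than the corners. Take a fine dyadic grid and cut each small square by a diagonal of fixed direction. In this triangulation:

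- a vertex has at most $6$ neighbours and lies in at most $13$ simplices,
- at most $10$ vertices are equal or adjacent to an endpoint of a given edge,
- for a vertex other than a junction, all boundary vertices equal or adjacent to it lie in a single arc $I_j$.

At the junction of $I_j$ and $I_{j+1}$, place the good frame chosen in $(W_j')^\sharp$. At any other vertex which lies on or next to the boundary, place a frame in $W_j^\sharp$, for an index $j$ as in the last item. At the remaining vertices, place arbitrary frames.

In case (i) we make these choices more carefully. Let $\mathcal T$ be the space of negative complex lines in $V\otimes_{F,v_0}\mathbb R$, the complex structure being given by $E$. It is a bundle of $2$-spheres over $\mathbf H^n_{\mathbb H}$, hence simply connected. The lines contained in $W_j\otimes\mathbb R$ form a ball $\mathbb D(W_j)\subset\mathcal T$. So there is a continuous map $\gamma$ from the square to $\mathcal T$ which sends $I_j$ into $\mathbb D(W_j)$ and each junction to the line of its first entry. We choose $\gamma$ before the grid.

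At a vertex $v$ other than a junction, take the first entry with norm close to $-1$ and with line close to $\gamma(v)$. Take the other entries equal to zero. If the grid is fine enough, the first entries $x,y$ at adjacent vertices satisfy
$$\operatorname{dist}\big(h(x,y),\mathbb C\big)<\tfrac1{100}.$$

*Step 2: the boundary.* Each simplex with all its vertices on the boundary carries a complex family. Treat the boundary vertices other than the junctions one after another. At a vertex $v\in I_j$, apply Lemma 3.5 to all simplices formed by $v$ with junctions and previously treated vertices. By Lemma 3.3, we may take the $u_i$ in $W_j$. Afterwards, all simplices with vertices on the boundary carry good families, and the frames on $I_j$ still lie in $W_j^\sharp$. In particular, products between entries at a boundary vertex and at any of its neighbours lie in $E$.

*Step 3: removing the errors.* Let $x,y$ be entries at interior vertices $v,v'$ which are equal or adjacent, and suppose that $h(x,y)\notin E$. By Lemma 3.2 there is $c\in\mathcal O_B$ with $h(x,y)-c\in E$. By Lemma 3.3 there is a unit vector $u\in L$ orthogonal to all current entries at $v$, $v'$ and their neighbours. For $a\in R^\times$, replace
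$$x\longmapsto x+ua,\qquad y\longmapsto y-u\,\big(a\,h(u,u)\big)^{-1}c.$$
This subtracts $c$ from $h(x,y)$. The only other products of entries on a common simplex which change are $h(y,x)$ and the norms of $x$ and $y$, and the norms lie in $F$. After finitely many such operations, every simplex carries a complex family.

In case (i) we must check that first entries remain negative. Only first entries need correction, and each is corrected at most six times. Since $\mathcal O_E$ is dense in $\mathbb C$, we may take $|c|<\frac1{50}$. The vector $u$ is positive, being orthogonal to $x$. Choose $a$ with $\frac1{100}<a^2h(u,u)<\frac1{50}$. Then each correction raises a norm by less than $\frac1{25}$, which suffices.

*Step 4: the interior.* Treat the interior vertices one after another by Lemma 3.5, applied to all simplices formed by the vertex with boundary vertices and previously treated vertices. Take the $u_i$ orthogonal to all entries at the vertex and its neighbours. Each $u_i$ is subject to at most $49+13$ conditions, so Lemma 3.3 applies. Afterwards every simplex carries a good family.

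*Step 5: contraction.* By Lemma 3.4, each simplex $\tau$ defines a lattice $W_\tau\in\overline{\mathcal P}(L)$, and $W_\tau$ increases with $\tau$. Put
$$\mathcal P_\tau:=\{W\in\mathcal P(L)\mid W\supset W_\tau\}.$$
Vertices and triangles give ranks $7$ and $21$. For them, $\mathcal P_\tau$ has the least element $W_\tau$ and is contractible.

For an edge $e$, the poset $\mathcal P_e$ is nonempty and connected. Indeed, each of its elements contains $W_e\oplus u\mathcal O_E$ for some unit vector $u\perp W_e$, and such vectors exist. Given two of them $u,u'$, choose orthogonal unit vectors $u_1,u_2$ which are orthogonal to $W_e$, $u$ and $u'$. Then
$$W_e\oplus\langle u\rangle\subset W_e\oplus\langle u,u_1,u_2\rangle\supset W_e\oplus\langle u_1\rangle\subset W_e\oplus\langle u',u_1,u_2\rangle\supset W_e\oplus\langle u'\rangle,$$
where brackets denote $\mathcal O_E$-spans.

We now map the dual cell decomposition of the square to $|\mathcal P(L)|$. The center of a triangle $\tau$ goes to $W_\tau$. The segment dual to an interior edge $e$ goes to a path in $\mathcal P_e$. For a boundary edge $e\subset I_j$, the dual segment goes to a path in $\mathcal P_e$ ending at $W_j$. On the boundary of the square we use the original zigzag, passing through $W_j'$ at the junctions.

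The boundary of the cell dual to a vertex $v$ then maps into $\mathcal P_v$, which is contractible. So the map extends over the square, and the loop is null-homotopic.

The same construction on a subdivided segment, with prescribed good frames at its ends, proves connectedness. Steps 3 and 4 for a single vertex prove nonemptiness. ∎

## 4 Unitary Shimura varieties at a ramified prime

### 4.1 The moduli spaces

Let $O$ be the ring of integers of an algebraic closure of $\breve{\mathbb Q}_p$. We identify its fraction field with $\mathbb C$ so that $v_0$ induces $\mathfrak p$. Abelian schemes are taken up to prime-to-$p$ isogeny. Fix an abelian scheme $A_0$ over $O$ with complex multiplication by $\mathcal O_E$ and a compatible prime-to-$p$ polarization. Let $\varpi\in O$ be the scalar by which $\Pi$ acts on $\mathrm{Lie}\,A_0[\mathfrak p^\infty]$.

Let $m=2r+1\geq7$. A *unitary abelian scheme of rank $m$* is an abelian scheme $A$ of dimension $m\dim A_0$, with an $\mathcal O_E$-action $\iota$ and a compatible prime-to-$p$ polarization. We require the Kottwitz condition for the signature which is that of $A_0^m$ away from $v_0$ and is $(m-1,1)$ at $v_0$. We also impose the wedge conditions of Pappas, in particular
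$$\textstyle\bigwedge^2\big(\varpi-\iota(\Pi)\mid\mathrm{Lie}\,A[\mathfrak p^\infty]\big)=0.$$
We write $\mathbb W(A):=\mathrm{Hom}_E(\widehat V^pA_0,\widehat V^pA)$, with its hermitian form.

Let $\mathbb W$ be a hermitian $\mathbb A^p_{E,f}$-module of rank $m$, and let $K'\subset\mathrm U(\mathbb W)$ be a neat open compact subgroup. Let $\mathcal M$ be the moduli space over $O$ of unitary abelian schemes of rank $m$ with a $K'$-orbit of isometries $\mathbb W(A)\simeq\mathbb W$. It is the fiber at $A_0$ of an integral model of [RSZ21, §§4–5]. Its basic locus $\mathcal M^{\mathrm{bas}}$ is the reduced locus in $\mathcal M_k$ where $A[\mathfrak p^\infty]$ is supersingular.

We use the following known results.

**Theorem 4.1.**

1. ([Pa00, §4], [RSZ21]) *The scheme $\mathcal M$ is flat of relative dimension $2r$, and it is projective since $F\neq\mathbb Q$. Its Hodge line bundle $\omega$ is ample. It is smooth outside the finite set $\Sigma\subset\mathcal M_k$ where $\Pi$ kills $\mathrm{Lie}\,A[\mathfrak p^\infty]$. Étale locally at a point of $\Sigma$, it is the scheme of symmetric $m\times m$ matrices $S$ with $\bigwedge^2S=0$ and $\operatorname{tr}S=2\varpi$, where $S$ represents $\varpi-\iota(\Pi)$.*

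2. ([RZ96, Theorem 6.30]) *For $A$ basic, $W':=\mathrm{Hom}_{\mathcal O_E}(A_0,A)_{\mathbb Q}$ is a totally positive hermitian $E$-space of dimension $m$, and*
$$\mathcal M^{\mathrm{bas}}\simeq\mathrm U(W')(F)\Big\backslash\Big(\mathcal N(W')\times\prod_{\mathfrak q\mid p,\ \mathfrak q\neq\mathfrak p}\{\text{self-dual lattices in }W'_{\mathfrak q}\}\times\mathrm U(\mathbb W)/K'\Big),$$
*where $\mathcal N(W')$ is the reduced Rapoport–Zink space at $\mathfrak p$.*

3. ([RTW14, Theorem 1.1 and §§2, 4]) *The points of $\mathcal N(W')$ are the self-dual $\mathcal O_E$-stable lattices $M\subset W'_{\mathfrak p}\otimes\breve{\mathbb Q}_p$ with $[M+\sigma M:M]\leq1$. This scheme has pure dimension $r$. It is the union of the closed strata $\{M\supset\Lambda\}$, where $\Lambda$ runs over the $\mathcal O_{E,\mathfrak p}$-lattices with $\Lambda^\sharp\Pi\subset\Lambda\subset\Lambda^\sharp$. If $[\Lambda^\sharp:\Lambda]=2t$, reduction modulo $\Lambda$ identifies the stratum with $Y_t$.*

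For a subscheme $Z\subset\mathcal M$, we write $Z^\circ:=Z\setminus\Sigma$. The points of $\Sigma$ correspond to the $\sigma$-stable lattices, so this agrees with the notation of Section 2.

Let $\mathcal L$ be the image of $\varpi-\iota(\Pi)$ on $\mathrm{Lie}\,A[\mathfrak p^\infty]$. It is a line bundle on $\mathcal M^\circ$. The local model in Theorem 4.1 is the quotient of the hypersurface ${}^txx=2\varpi$ by $x\mapsto-x$, and $x$ trivializes the pullback of $\mathcal L$. Hence $(\mathcal M,\Sigma,\mathcal L)$ is admissible over the integers of any sufficiently large finite extension of $\breve{\mathbb Q}_p$.

### 4.2 Hasse invariants and coverings

The next proof uses a chain of generalized Hasse invariants, in the spirit of [GK19]. The study of coverings through supersingular points goes back to Ihara [Ih75].

**Proposition 4.2.** *If $Q$ has order prime to $p$, the restriction functors*
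$$\mathrm{Tors}_Q(\mathcal M_{\mathbb C})\longleftarrow\mathrm{Tors}_Q(\mathcal M^\circ)\longrightarrow\mathrm{Tors}_Q(\mathcal M^{\mathrm{bas},\circ})$$
*are equivalences.*

*Proof.* A torsor on the generic fiber descends to a finite extension of $\breve{\mathbb Q}_p$. After adjoining a $|Q|$-th root of a uniformizer, it extends to the smooth scheme $\mathcal M^\circ$, by Abhyankar's lemma and purity. Morphisms extend by normality. So the left functor is an equivalence.

Proposition 2.3 gives $\mathrm{Tors}_Q(\mathcal M^\circ)\simeq\mathrm{Tors}_Q(\mathcal M_k^\circ)$. It remains to cut $\mathcal M_k$ down to the basic locus by successive ample divisors.

We work on the perfection of $\mathcal M_k$. Let $D_0$ and $D$ be the covariant Dieudonné modules of $A_0[\mathfrak p^\infty]$ and $A[\mathfrak p^\infty]$, with Verschiebung $\mathcal V$. We have $\mathcal VD_0=\Pi D_0$. Put $M:=\mathrm{Hom}_{\mathcal O_E}(D_0,D)$ and $\tau(x):=\mathcal V^{-1}x\mathcal V$. Then $M$ is self-dual, and $\tau$ is a $\sigma$-linear isometry of $M[1/p]$. At basic points, $(M,\tau)$ is the pair $(M,\sigma)$ of Theorem 4.1.

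Outside $\Sigma$, the Verschiebung identifies $\mathcal L_1:=(M+\tau M)/M$ with a Frobenius twist of $\mathcal L=(\mathcal VD+\Pi D)/\mathcal VD$. The images of $\mathcal VD$ and $\Pi D$ in $D/pD$ are Lagrangian. Hence $(\mathcal VD+\Pi D)/\Pi D\simeq\mathcal L^{-1}$, and
$$\det(D/\mathcal VD)\simeq\mathcal L^2\otimes\det(D/\Pi D).$$
The last factor is torsion, since $D/\Pi D$ carries a perfect symmetric form. The other primes above $p$ contribute torsion to $\omega$, since their divisible groups are ordinary. Thus a negative power of $\mathcal L_1$ is a positive power of $\omega$.

For $0\leq i\leq r$, define the closed subset
$$Z_i:=\{\Pi\tau^jM\subset M\ \text{ for }0\leq j\leq i+1\}.$$
Then $Z_0=\mathcal M_k$, and each $Z_i$ contains $\mathcal M^{\mathrm{bas}}$ by Theorem 4.1(3). On $Z_i^\circ$ we also have $\Pi\tau^{i+2}M\subset\tau M$. So multiplication by $\Pi$ induces a map
$$\mathcal L_1^{p^{i+1}}=(\tau^{i+1}M+\tau^{i+2}M)/\tau^{i+1}M\longrightarrow(M+\tau M)/M=\mathcal L_1,$$
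whose zero set is $Z_{i+1}^\circ$. A suitable power of it is a section $H_i$ of a positive power of $\omega$.

We claim that $Z_r=\mathcal M^{\mathrm{bas}}$. At a non-basic point, none of the lattices $T_j:=M+\tau M+\cdots+\tau^jM$ is $\tau$-stable, so $[T_{r+1}:M]\geq r+1$. If the point lies in $Z_r$, then $\Pi\tau^bM\subset\tau^aM$ for $0\leq a\leq b\leq r+1$. This makes $\Pi T_{r+1}/\Pi M$ a totally isotropic subspace of $M/\Pi M$ of dimension at least $r+1$. That is impossible in a nondegenerate space of dimension $2r+1$.

Next, $\dim Z_i\leq2r-i$, by descending induction starting from $\dim Z_r=r$. Indeed, take a component of $Z_i$ of dimension at least two. A power of $H_i$ extends to its normalization. By ampleness, its zero set is nonempty of codimension at most one, and this set maps finitely to $Z_{i+1}$.

Finally, we give the $Z_i$ scheme structures by induction, starting with $Z_0=\mathcal M_k$. Suppose that $i<r$ and that $(Z_i,\Sigma,\mathcal L)$ is admissible of dimension $2r-i$, which is at least $4$. A $p$-power of $H_i$ comes from the scheme $Z_i^\circ$. It extends across $\Sigma$ because $Z_i$ is Cohen–Macaulay. The extension vanishes on $\Sigma$, since $\mathcal M^{\mathrm{bas}}$ has no isolated points. By the dimension bound it is a nonzerodivisor.

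It therefore defines an ample Cartier divisor with support $Z_{i+1}$. By Proposition 2.3, this divisor is admissible and $Z_{i+1}^\circ$ has the same coverings as $Z_i^\circ$. After $r$ steps we reach the basic locus. ∎

### 4.3 A simplicial scheme

**Definition 4.3.** For $j\geq0$, let $\mathcal S_j$ be the moduli space over $O$ of tuples $(A,U,P_\bullet,\bar\eta)$, where

- $A$ is a unitary abelian scheme of some odd rank $m$ with $7\leq m\leq N$,
- $U$ is a locally constant, totally positive, self-dual $\mathcal O_B$-lattice of rank $N-m$,
- $0=P_0\subset P_1\subset\cdots\subset P_j$ are self-dual complex lattices of even rank in $U$,
- $\bar\eta$ is a $K^p$-orbit of isometries
$$\eta:\big(\mathbb W(A)\otimes_EB\big)\oplus\big(U\otimes\mathbb A_f^p\big)\xrightarrow{\sim}V\otimes\mathbb A_f^p.$$

For $i>0$, the $i$-th face map forgets $P_i$. The zeroth face map replaces $A$ by $A\times(A_0\otimes_{\mathcal O_E}P_1)$, and replaces $U$ and the $P_i$ by the orthogonal complements of $P_1$ in them. Degeneracy maps repeat a lattice.

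Fix the $K^p$-orbit of the images of $\mathbb W(A)$, $U$ and $P_\bullet$ under $\eta$. The stabilizer of a representative acts on $U$ through a compact discrete group, hence trivially by neatness. It is therefore a neat open compact subgroup of the unitary group of $\eta(\mathbb W(A))$. So $\mathcal S_j$ is a disjoint union of schemes $\mathcal M$ as in Section 4.1.

Multiplying $A$ by $A_0\otimes P_1$ does not change the rank of $\varpi-\iota(\Pi)$. Hence the subschemes $\mathcal S_j^\circ$ and $\mathcal S_j^{\mathrm{bas},\circ}$ also form simplicial schemes.

Recall that a torsor on a simplicial scheme is a torsor in degree $0$ with a descent isomorphism in degree $1$ which satisfies the cocycle condition in degree $2$. Applying Proposition 4.2 to every component gives the following.

**Corollary 4.4.** *If $Q$ has order prime to $p$, then $\mathrm{Tors}_Q(\mathcal S_{\bullet,\mathbb C})\simeq\mathrm{Tors}_Q(\mathcal S_\bullet^{\mathrm{bas},\circ})$, naturally in $Q$.*

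## 5 The uniformization theorem

### 5.1 The complex fiber and the basic locus

We use two standard facts [PR94]. Hermitian $B$-spaces are classified by their dimension and signatures. The simply connected groups $G$ and $G'$ satisfy weak approximation, and they satisfy strong approximation away from $v_0$ and away from $\mathfrak p$, respectively.

**Proposition 5.1.** *For every finite group $Q$, we have $\mathrm{Tors}_Q(\mathcal S_{\bullet,\mathbb C})\simeq\mathrm{Tors}_Q(\Gamma\backslash\mathbf H^n_{\mathbb H})$.*

*Proof.* Over $\mathbb C$, giving $A$ amounts to giving the self-dual hermitian lattice
$$W=\mathrm{Hom}_{\mathcal O_E}\big(H_1(A_0,\mathbb Z_{(p)}),H_1(A,\mathbb Z_{(p)})\big)$$
together with a point of the ball $\mathbb D(W)$ of negative lines. The lattice $(W\otimes\mathcal O_B)\oplus U$ is self-dual and has the signatures of $V$. So it is isometric to $L_0$.

A choice of isometry turns the lattices $W_i:=W\oplus P_i$ into a chain in $\mathcal P(L_0)$, and $\bar\eta$ into an element of $G(\mathbb A^p_{F,f})/K^p$. Every such pair occurs. The choice of isometry is unique up to $G(F)\cap K_p$. By strong approximation, this group acts transitively on $G(\mathbb A^p_{F,f})/K^p$ with stabilizer $\Gamma$. Hence
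$$\mathcal S_j(\mathbb C)\simeq\Gamma\Big\backslash\bigsqcup_{W_0\subset\cdots\subset W_j\text{ in }\mathcal P(L_0)}\mathbb D(W_0),$$
and the face maps are induced by inclusions of balls.

The action of $\Gamma$ is free and proper, and the balls are contractible. By the Riemann existence theorem, torsors on $\mathcal S_{\bullet,\mathbb C}$ are therefore $\Gamma$-equivariant torsors on the nerve of $\mathcal P(L_0)$. By Theorem 3.6 in case (i), these are $\Gamma$-equivariant torsors on a point. Since $\mathbf H^n_{\mathbb H}$ is contractible, they are also torsors on $\Gamma\backslash\mathbf H^n_{\mathbb H}$. ∎

**Proposition 5.2.** *For every finite group $Q$, we have $\mathrm{Tors}_Q(\mathcal S_\bullet^{\mathrm{bas},\circ})\simeq\mathrm{Tors}_Q(\Gamma'\backslash\mathcal N^\circ)$.*

*Proof.* Let $\mathcal P'$ be the set of pairs $w=(W',U)$ such that

- $W'\subset V'$ is an $E$-subspace of odd dimension at least $7$ on which $h$ is $E$-valued,
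- $U$ is a self-dual $\mathcal O_B$-lattice in $(W'B)^\perp$,
- for every $\mathfrak q\mid p$ other than $\mathfrak p$, we have $L_{0,\mathfrak q}=W_{\mathfrak q}\mathcal O_{B,\mathfrak q}\oplus U_{\mathfrak q}$ for a self-dual lattice $W_{\mathfrak q}\subset W'_{\mathfrak q}$.

We write $(W',U)\leq(W_1',U_1)$ if $W_1'=W'\oplus PE$ and $U=P\mathcal O_B\oplus U_1$ for a self-dual complex lattice $P$.

At a basic point of $\mathcal S_j$, the space $(W'\otimes_EB)\oplus(U\otimes F)$ is totally positive, hence isometric to $V'$. The choice of isometry is unique up to $G'(F)$. Once it is made, the level structure and the lattices at the primes $\mathfrak q\neq\mathfrak p$ give an element of $G'(\mathbb A^{\mathfrak p}_{F,f})/K^{\mathfrak p}$. By strong approximation, $G'(F)$ acts transitively on this set with stabilizer $\Gamma'$. Theorem 4.1(2) thus gives
$$\mathcal S_j^{\mathrm{bas}}\simeq\Gamma'\Big\backslash\bigsqcup_{w_0\leq\cdots\leq w_j\text{ in }\mathcal P'}\mathcal N(W_0').$$

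For $w=(W',U)$, let $\Lambda_U$ be the self-dual symplectic lattice corresponding to $U_{\mathfrak p}$. We have $C=W'_{\mathfrak p}\oplus\Lambda_U[1/p]$. By Theorem 4.1(3), the map $M\mapsto M\oplus(\Lambda_U\otimes\breve{\mathbb Z}_p)$ identifies the perfection of $\mathcal N(W')$ with a union $\mathcal N_w$ of closed strata of $\mathcal N$. The face maps become the inclusions $\mathcal N_{w_0}\subset\mathcal N_{w_1}$.

Therefore torsors on $\mathcal S_\bullet^{\mathrm{bas},\circ}$ are the $\Gamma'$-equivariant objects of $\lim_{w\in\mathcal P'}\mathrm{Tors}_Q(\mathcal N_w^\circ)$. It suffices to show that the $\Gamma'$-equivariant functor
$$\mathrm{Tors}_Q(\mathcal N^\circ)\longrightarrow\lim_{w\in\mathcal P'}\mathrm{Tors}_Q(\mathcal N_w^\circ)\tag{$*$}$$
is an equivalence.

For $\Lambda\in\mathcal B$, put $\mathcal P'_\Lambda:=\{w\mid\mathcal N_\Lambda\subset\mathcal N_w\}$. By Theorem 4.1(3), we have $w\in\mathcal P'_\Lambda$ if and only if $\Lambda=\Lambda_1\oplus\Lambda_U$ for an $\mathcal O_{E,\mathfrak p}$-lattice $\Lambda_1\subset W'_{\mathfrak p}$ with $\Lambda_1^\sharp\Pi\subset\Lambda_1\subset\Lambda_1^\sharp$. Hence $w\mapsto W'\cap L_\Lambda$ is an isomorphism of posets
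$$\mathcal P'_\Lambda\simeq\mathcal P(L_\Lambda).$$
By Theorem 3.6 in case (ii), this poset is nonempty, connected and simply connected.

By Proposition 2.4, an object of the target of $(*)$ is a family of torsors $T_{w,\Lambda}$ on $\mathcal N_\Lambda^\circ$, for $\Lambda\in\mathcal B$ and $w\in\mathcal P'_\Lambda$, with compatible transition isomorphisms in both variables. For fixed $\Lambda$, simple connectedness identifies all the $T_{w,\Lambda}$ canonically with one torsor $T_\Lambda$.

If $\mathcal N_{\Lambda'}\subset\mathcal N_\Lambda$, then $\mathcal P'_\Lambda\subset\mathcal P'_{\Lambda'}$. Any $w\in\mathcal P'_\Lambda$ then identifies the restriction of $T_\Lambda$ with $T_{\Lambda'}$. This identification is independent of $w$ because $\mathcal P'_\Lambda$ is connected. The same reasoning applies to morphisms.

So the target of $(*)$ is $\lim_{\Lambda\in\mathcal B}\mathrm{Tors}_Q(\mathcal N_\Lambda^\circ)$. By Proposition 2.4 again, this is $\mathrm{Tors}_Q(\mathcal N^\circ)$. ∎

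**Theorem 5.3.** *Assume that $n\geq150$ and $p\geq17$. For finite groups $Q$ of order prime to $p$, there is an equivalence*
$$\mathrm{Tors}_Q(\Gamma\backslash\mathbf H^n_{\mathbb H})\simeq\mathrm{Tors}_Q\big(\Gamma'\backslash X_\mu(1)\big),$$
*natural in $Q$. Consequently $\Gamma'\backslash X_\mu(1)$ is connected, and $\widehat\Gamma^{(p')}\simeq\pi_1(\Gamma'\backslash X_\mu(1))^{(p')}$.*

*Proof.* Compose the equivalences of Proposition 5.1, Corollary 4.4 and Proposition 5.2. They are all built from pullback and descent, so they commute with change of structure group. Comparing the automorphisms of the trivial $\mathbb Z/2$-torsors gives connectedness. The functor $Q\mapsto\mathrm{Tors}_Q$ on finite groups of order prime to $p$ determines the prime-to-$p$ fundamental group, which gives the last assertion. ∎

### 5.2 Consequences

**Corollary 5.4.** *Under the hypotheses of Theorem 5.3, the following statements hold.*

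1. *For $Q$ of order prime to $p$, conjugacy classes of homomorphisms $\Gamma\to Q$ correspond bijectively to isomorphism classes of $\Gamma'$-equivariant compatible systems of $Q$-torsors on the strata $\mathcal N_\Lambda^\circ$, $\Lambda\in\mathcal B$. Equivalently, $\widehat\Gamma^{(p')}$ is the prime-to-$p$ fundamental group of a complex of groups over the finite two-dimensional complex $\Gamma'\backslash|\mathcal B|$, with local groups $\pi_1(Y_t^\circ)$ for $t=1,2,3$.*
2. *There is a surjection $\widehat\Gamma^{(p')}\to\widehat{\Gamma'}^{(p')}$. Its kernel is the closed normal subgroup generated by the image of $\pi_1(X_\mu(1))$, a group which depends only on $n$ and $p$.*
3. *If $Y\to\Gamma'\backslash X_\mu(1)$ is a finite étale Galois covering of degree prime to $p$, then $H^1(Y,\mathbb Q_\ell)=0$ for every $\ell\neq p$.*

*Proof.* Point 1 combines Theorem 5.3 with Proposition 2.4. The complex is finite because $\Gamma'$ is cocompact.

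For point 2, the scheme $\mathcal N^\circ$ is connected. Indeed, each $\mathcal N_\Lambda^\circ$ with $t(\Lambda)\geq1$ is irreducible, and adjacent chambers of the building share such a vertex $\Lambda$. So a torsor on $\Gamma'\backslash\mathcal N^\circ$ comes from a homomorphism $\Gamma'\to Q$ exactly when its pullback to $\mathcal N^\circ$ is trivial.

For point 3, Theorem 5.3 identifies $\pi_1(Y)^{(p')}$ with the prime-to-$p$ completion of a finite index subgroup of $\Gamma$. This subgroup has finite abelianization, since $\mathrm{Sp}(n,1)$ has property (T) [Ko69]. ∎

**Example 5.5.** The three varieties in Corollary 5.4 are explicit. The curve $Y_1^\circ$ is $\mathbb P^1\setminus\mathbb P^1(\mathbb F_p)$. The surface $Y_2^\circ$ and the threefold $Y_3^\circ$ parametrize the Lagrangians in $k^4$ and $k^6$ which meet their Frobenius image in codimension one. The field $F$, the algebra $B$ and the level enter the presentation only through the action of $\Gamma'$.

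**Remark 5.6.** The higher rank lattice $\Gamma'$ has finite congruence kernel [PR94, §9.5]. Point 2 therefore turns the prime-to-$p$ part of Serre's congruence subgroup problem for $\Gamma$ into a question about $\Gamma'$-equivariant coverings of a single affine Deligne–Lusztig variety. We do not answer that question here.
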